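\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\rmH}{\mathrm H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TKK}{TKK}
\newcommand{\uEnd}{\underline{\mathrm{End}}}

\begin{document}

\title[Jordan algebras with a triangle in tensor categories]
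{Simple Jordan algebras with a triangle and Lie algebras of type $\mathrm B_2$ in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple Jordan algebras that contain the symmetric $2\times2$ matrices with the same unit, in an arbitrary symmetric tensor category of characteristic $\ne2,3$. They are hermitian algebras, spin factors, Cheng--Kac algebras or generalized Kantor doubles. No finiteness condition and no trace form is assumed.

As consequences we describe these algebras in the Verlinde category, where the Kantor doubles include algebras that are not superalgebras, and we obtain the simple Lie algebras graded by the root system $\mathrm B_2$ in any such category.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns Jordan algebras and Lie algebras in a symmetric tensor category $\C$. Its goal is to determine the simple Jordan algebras with a triangle, and with them the simple Lie algebras graded by $\mathrm B_2$.

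Vector spaces and superspaces are only the first examples of such categories. In characteristic $p\ge5$ the Verlinde category $\Ver_p$ has no symmetric tensor functor to the category $\sVec$ of superspaces, and every semisimple category of moderate growth maps to it \cite{CEO}. The classification of simple Lie and Jordan algebras in this setting is open. A general Lie theory is developed in \cite{ACEOPS}, small Lie algebras in $\Ver_p$ are studied in \cite{New}, composition algebras in \cite{ER}, and the passage from the Albert algebra to Kac's superalgebra in \cite{EEK}.

We call a unital Jordan algebra $J$ {\it triangulated\/} if it has elements $v_1,v_2:\one\to J$ with
$$v_1^2=v_2^2=1,\qquad v_1v_2=0.$$
Equivalently, $J$ contains the symmetric matrices $\rmH_2(k)$ with the same unit. The idempotents $\frac12(1\pm v_1)$ and the connecting element $v_2$ form a triangle. This is the situation of Osborn's Capacity Two Theorem, and it lies just outside the reach of Jacobson's coordinatization theorem, which needs three connected idempotents \cite{Ja}.

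Two kinds of examples exist in every category: hermitian $2\times2$ matrices and spin factors. Two further kinds need an {\it odd line}, an invertible module on whose square the braiding is $-1$. A {\it Cheng--Kac algebra\/} is determined by a commutative associative algebra $A$ and an odd line of derivations of $A$. A {\it generalized Kantor double\/} is an extension of an odd line by an associative subalgebra $\Ga$. The definitions are in \S\ref{sec:odd}. Our main result says that there is nothing else.

\medskip
{\bf Theorem A} (Th.~\ref{main}). {\it A triangulated Jordan algebra in $\Ind\C$ is simple if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[\rm(I)] $\rmH_2(E,*)$, for a simple associative algebra with involution $(E,*)$ generated by its symmetric elements;
\item[\rm(II)] the spin factor of a nondegenerate form on a module $A^2\perp B$ over a simple commutative associative algebra $A$;
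\item[\rm(III)] a Cheng--Kac algebra for which $A$ has no nontrivial ideal stable under the given derivations;
\item[\rm(IV)] a generalized Kantor double for which $\Ga$ has no nontrivial ideal $\fa$ with $(\fa,J,J)\subseteq\fa$.
\end{enumerate}}
\medskip

For vector spaces there are no odd lines, and one recovers the linear case of the theorem of McCrimmon and Neher \cite{MN}. Graded versions of that theorem are due to Neher and Toc\'on \cite{NT}.

For $\sVec$ the four types are those that the conjecture of Cantarini and Kac \cite{CK}, \cite[Conj.~1.1]{SZ2} predicts in the presence of a triangle, once twisting by an arbitrary invertible module is allowed. Simple Jordan superalgebras have been classified in finite dimension \cite{Kac,RZ,MZ}, in growth one \cite{KMZ}, in the linearly compact case \cite{CK}, and when the even part is a sum of spin factors \cite{SZ1}. Shestakov and Zelmanov \cite{SZ2} have shown that in characteristic $0$ a unital counterexample to the conjecture must lie in a certain proper variety. These results rest on the structure theory of the even part or on filtrations of finite codimension. In a general category the ordinary algebra $\Hom(\one,J)$ may be just $\rmH_2(k)$, so a different argument is needed.

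\medskip
{\bf Corollary B} (Cor.~\ref{ver}). {\it Over an algebraically closed field, a simple triangulated Jordan algebra of finite length in $\Ver_p$, $p\ge5$, is hermitian, a spin factor over $\one$, a Cheng--Kac superalgebra, or the Kantor double of a Jordan bracket on a local algebra.}
\medskip

Thus the Cheng--Kac family gains no new members of finite length in $\Ver_p$, while the Kantor doubles do (Ex.~\ref{poisson}).

\medskip
{\bf Theorem C} (Th.~\ref{lie}). {\it The simple $\mathrm B_2$-graded Lie algebras in $\Ind\C$ are the Tits--Kantor--Koecher algebras of the Jordan algebras in Theorem~A.}
\medskip

We use the coordinates $A\oplus B$, with their partially defined bracket, of Laliena, L\'opez Sol\'is and Shestakov \cite{LLS}; see also \cite{BY}. From \cite{MN,NT} we take two ideas: the diagonal coordinates generate an associative coordinate algebra, and their commutators force all other coordinates into it. The new step is the study of the ideal $\fc\subseteq A$ that annihilates the coordinates not generated by $A$. The case $\fc=A$ gives (I), and $\fc=0$ gives (II) and (III). In the remaining case we show that $\fc$ is an odd line of square zero with a canonical complement in $A$, and this gives (IV).

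We do not treat algebras without a triangle, and we do not list Jordan brackets up to equivalence. In type (III) the defining data always determine the algebra, but we construct it from the data only when the odd line is free.

There are six sections. The first fixes the calculus of identities in $\C$, and the second introduces coordinates. The classical models are treated in \S\ref{sec:cl} and the odd ones in \S\ref{sec:odd}. The classification is proved in \S\ref{sec:main} and applied to Lie algebras in \S\ref{sec:lie}.

Throughout, $k$ is a field of characteristic $\neq2,3$ and $\C$ is a symmetric tensor category over $k$, not necessarily semisimple. All objects lie in the ind-completion $\Ind\C$. Jordan and associative algebras are unital and nonzero. An ideal is {\it nontrivial\/} if it is neither $0$ nor the whole algebra.

\section{Algebras in a symmetric tensor category}

In this section we explain our notation and prove a criterion for a module to be an odd line.

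We use schematic notation as in \cite[\S2.1]{ACEOPS}. A formula that is linear in each of its letters is an equality of morphisms, with the letters permuted by the braiding. The product $XY$ of two subobjects is the image of $X\otimes Y$. An expression $\{x\in X:f(x,Y)\subseteq Z\}$ denotes the largest subobject with this property. It exists because $\otimes$ is exact and commutes with colimits.

We write $(x,y,z)=(xy)z-x(yz)$, $M_x$ for multiplication by $x$, and $D_{x,y}=[M_x,M_y]$. A {\it Jordan algebra\/} is a commutative algebra satisfying
\begin{equation}\label{J}
D_{xy,z}+D_{yz,x}+D_{zx,y}=0.
\end{equation}
A multilinear identity of ordinary Jordan algebras, possibly involving $v_1,v_2$ as constants, is a linear combination of multilinear consequences of the defining relations. It therefore holds in $\Ind\C$. The same applies to Lie and Poisson algebras. In particular (see \cite{Ja}) the Peirce multiplication rules hold, each $D_{x,y}$ is a derivation, and
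\begin{equation}\label{J2}
M_{(xy)z}+M_xM_zM_y+M_yM_zM_x=M_{xy}M_z+M_{yz}M_x+M_{zx}M_y.
\end{equation}

\begin{definition}
An {\it odd line\/} over a commutative associative algebra $R$ is an invertible $R$-module $N$ such that $n\otimes n'=-n'\otimes n$ in $N\otimes_RN$. A {\it superline\/} is an odd line $\psi$ over $\one$ with an isomorphism $\varepsilon:\psi\otimes\psi\to\one$. We call the odd line $R\otimes\psi$ {\it free}.
\end{definition}

A symmetric $R$-bilinear map on an odd line is zero.

\begin{lemma}\label{line}
Let $N,N'$ be $R$-modules and let $\mu:N\otimes_RN'\to R$ be an $R$-linear epimorphism such that $\mu(n,\xi)n'=-\mu(n',\xi)n$. Then $N$ is an odd line. If $\{\xi:\mu(N,\xi)=0\}=0$, then $\mu$ is an isomorphism.
\end{lemma}

\begin{proof}
After passing to a quotient of $N'$ we may assume the last condition. The hypothesis gives $\mu(n,\xi)\mu(n',\xi')=-\mu(n',\xi)\mu(n,\xi')$, hence $\mu(n,\xi)\xi'=-\mu(n,\xi')\xi$. Therefore
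$$\mu(n,\xi)\,n'\otimes\xi'=-\mu(n',\xi)\,n\otimes\xi'=\mu(n',\xi')\,n\otimes\xi .$$
So the kernel of $\mu$ is annihilated by the image $R$, and $\mu$ is an isomorphism. Finally,
$$\mu(n'',\xi)\,n\otimes n'=-\mu(n,\xi)\,n''\otimes n'=\mu(n',\xi)\,n''\otimes n=-\mu(n'',\xi)\,n'\otimes n,$$
and $\mu$ is onto. Hence $N$ is odd.
\end{proof}

\section{Triangulated Jordan algebras}

In this section $J$ is a triangulated Jordan algebra. We derive its multiplication table and the identities we need, which for ordinary algebras can be found in \cite{LLS}. We then characterize simplicity and define the ideal $\fc$.

Put $l_i=M_{v_i}$. By \eqref{J2}, $l_i^3=l_i$ and $l_i^2l_j+l_jl_i^2=l_j$ for $i\ne j$. Thus $l_1^2$ and $l_2^2$ are commuting projections. Let $A$ be the intersection of their images and $B$ the intersection of their kernels. The other two joint eigenspaces are $Av_1$ and $Av_2$, so
$$J=A\oplus Av_1\oplus Av_2\oplus B,\qquad (av_i)v_j=\delta_{ij}a,\qquad bv_i=0.$$
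The letters $a$ and $b$, with or without primes, will refer to $A$ and $B$.

The Peirce rules for $\frac12(1+v_i)$ show that $2l_i^2-1$ is an automorphism. They also show that $v_i$ associates with all elements of the subalgebra $A\oplus Av_i$. In particular the decomposition of $J$ is a grading by $(\mathbb Z/2)^2$.

On $S=A\oplus B$ we define a commutative product and a partial bracket by
\begin{gather*}
a\circ a'=aa',\qquad a\circ b=ab,\qquad b\circ b'=-bb',\\
[a,a']=(av_1)(a'v_2)\in B,\qquad [a,b]=-[b,a]=((av_1)b)v_2\in A.
\end{gather*}
No bracket is defined on $B\otimes B$. The derivation $[l_2,l_1]$ kills $S$ and maps $av_1\mapsto av_2$, $av_2\mapsto-av_1$. Applying it to $(av_1)(a'v_1)$ and $(av_1)b$, we find $[a,a']=-[a',a]$ and the last entry of the table
\begin{equation}\label{table}
\begin{gathered}
a(a'v_i)=(aa')v_i,\qquad (av_i)(a'v_i)=aa',\qquad (av_1)(a'v_2)=[a,a'],\\
(av_1)b=[a,b]v_2,\qquad (av_2)b=-[a,b]v_1.
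\end{gathered}
\end{equation}
Consequently there is an automorphism $\sigma$ of $J$ fixing $S$ with $\sigma v_1=v_2$ and $\sigma v_2=-v_1$.

\begin{lemma}
For $x,y\in S$,
\begin{align}
[a,x\circ y]&=[a,x]\circ y+x\circ[a,y],\label{I1}\\
[aa',b]&=a[a',b]+a'[a,b],\label{I2}\\
(a\circ x)\circ y-a\circ(x\circ y)&=[x,[a,y]]\quad\text{if $x\in A$ or $y\in B$},\label{I3}\\
[b\circ b',b'']+[b'\circ b'',b]&+[b''\circ b,b']=0.\label{I4}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{table}, the derivation $D_{av_1,v_2}$ acts by
$$a'\mapsto[a,a'],\quad b\mapsto-[a,b],\quad a'v_1\mapsto-(aa')v_2,\quad a'v_2\mapsto(aa')v_1.$$
Applied to products in $S$ it gives \eqref{I1}. Applied to $(a'v_1)(a''v_2)$ it gives \eqref{I3} for $x,y\in A$. The derivation $D_{b,v_1}$ acts by
$$a\mapsto[a,b]v_2,\qquad b'\mapsto(b\circ b')v_1,\qquad av_1\mapsto a\circ b.$$
Applied to $aa'$ it gives \eqref{I2}. Applied to $a(a'v_1)$ and $ab'$ it gives the other two cases of \eqref{I3}. Applied to $b'b''$ it gives \eqref{I4}.
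\end{proof}

Call an ideal $T$ of $A$ {\it invariant\/} if $[T,B]\subseteq T$, and put
$$T^\perp=\{b\in B:\ b\circ B+[A,b]\subseteq T\}.$$
By \eqref{I2}, a subobject $X\subseteq A$ with $[X,B]\subseteq X$ generates an invariant ideal.

\begin{lemma}\label{simple}
If $T$ is invariant, then $T\oplus Tv_1\oplus Tv_2\oplus T^\perp$ is an ideal of $J$. The algebra $J$ is simple if and only if $A$ has no nontrivial invariant ideal and $0^\perp=0$.
\end{lemma}

\begin{proof}
By \eqref{table} we must show that $T^\perp$ contains $[T,A]$, $T\circ B$ and $A\circ T^\perp$. Let $t\in T$ and $u\in T^\perp$. By \eqref{I1} and \eqref{I3}, each of the following lies in $T$:
\begin{align*}
[t,a]\circ b&=[t,a\circ b]-a[t,b], & [a',[t,a]]&=(t,a',a),\\
(t\circ b)\circ b'&=t(b\circ b')+[b,[t,b']], & [a,t\circ b]&=[a,t]\circ b+t[a,b],\\
(a\circ u)\circ b&=a(u\circ b)+[u,[a,b]], & [a',a\circ u]&=[a',a]\circ u+a[a',u].
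\end{align*}
This proves the first claim and the necessity of the two conditions.

Conversely, an ideal of $J$ is stable under $l_1,l_2$. So it has the form $T\oplus Tv_1\oplus Tv_2\oplus U$, with $T$ invariant and $U\subseteq T^\perp$. It equals $J$ if $T=A$, and it lies in $0^\perp$ if $T=0$.
\end{proof}

We now put
$$B_0=A\circ[A,A],\qquad N=B/B_0,\qquad \fc=\{a\in A:\ a\circ B\subseteq B_0\},$$
and write $\bar b$ for the image of $b$ in $N$.

\begin{lemma}\label{cond}
\begin{enumerate}
\item[\rm(a)] $A$ acts on $N$, with $(aa')\bar b=a(a'\bar b)$. Hence $\fc$ is an ideal of $A$ containing $(A,A,A)$.
\item[\rm(b)] $[a,b]\,\bar b'=-[a,b']\,\bar b$.
\item[\rm(c)] $[A,B_0]+B_0\circ B\subseteq\fc$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{I3}, $(aa')\circ b-a\circ(a'\circ b)\in[A,A]$. This shows $A\circ B_0\subseteq B_0$ and (a).

By \eqref{I1}, $[a,b]\circ b'+[a,b']\circ b=[a,b\circ b']\in[A,A]$, which is (b). Taking $b\in B_0$ in (b) gives $[A,B_0]\subseteq\fc$. Next, by \eqref{I1} and (b),
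$$([a,a']\circ b)\,\bar b'=[a,a'\circ b]\,\bar b'-a'[a,b]\,\bar b'=-[a,b']\,a'\bar b+a'[a,b']\,\bar b=0.$$
So $[A,A]\circ B\subseteq\fc$. For $u\in[A,A]$ it follows that $(a\circ u)\circ b=a(u\circ b)+[u,[a,b]]\in\fc$.
\end{proof}

\section{Hermitian algebras and spin factors}\label{sec:cl}

In this section we characterize the two classical models by their coordinates and decide when they are simple.

Let $(E,*)$ be an associative algebra with involution. The hermitian $2\times2$ matrices over $E$, with the product $\frac12(XY+YX)$, form a Jordan algebra $\rmH_2(E,*)$. It is triangulated by $v_1=e_{11}-e_{22}$ and $v_2=e_{12}+e_{21}$. Put $w=e_{12}-e_{21}$. Then $A$ is the symmetric part of $E$, and $b\mapsto bw$ identifies the skew part with $B$. In these terms $\circ$ is the symmetrized product of $E$ and the bracket is half the commutator. We call $(E,*)$ {\it simple\/} if it has no nontrivial $*$-stable ideal.

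The construction in the next proof is that of \cite[2.4]{MN}.

\begin{theorem}\label{herm}
{\rm(a)} If $\fc=A$, then $J\cong\rmH_2(E,*)$ for an associative algebra $E$ generated by its symmetric elements.

{\rm(b)} For any such $E$, the algebra $\rmH_2(E,*)$ is simple if and only if $(E,*)$ is simple.
\end{theorem}

\begin{proof}
(a) We have $B=B_0$. Define operators on $S$ by
$$\lambda(a)x=a\circ x+[a,x],\qquad \rho(a)x=a\circ x-[a,x].$$
In the commutator $[\lambda(a),\rho(a')]$, the mixed terms cancel by \eqref{I1} and the others by \eqref{I3}. So $\lambda$ and $\rho$ extend to commuting actions of the tensor algebra $\mathcal T(A)$.

The $\lambda$-submodule generated by $1$ contains $A$, then $[A,A]$, then $A\circ[A,A]$. It therefore equals $S$, and the same holds for $\rho$. Since the actions commute, the kernel of $\mathcal T(A)\to S$, $t\mapsto\lambda(t)1$, annihilates $S$ and is a two-sided ideal. Thus $S$ becomes an associative algebra $E$, generated by $A$. Left and right multiplication by $a$ in $E$ are $\lambda(a)$ and $\rho(a)$. The map $*$ equal to $1$ on $A$ and $-1$ on $B$ interchanges $\lambda(a)$ and $\rho(a)$, so it is an involution of $E$.

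The symmetrized product and the half commutator of $E$ agree with $\circ$ and $[\ ,\ ]$ when one argument is in $A$. Both products satisfy \eqref{I1} and \eqref{I3}. These identities express $[a,a']\circ b$, and then $(a''\circ[a,a'])\circ b$, by operations with an argument in $A$. So the products also agree on $B\otimes B$, and \eqref{table} gives the isomorphism.

(b) A nontrivial $*$-stable ideal of $E$ gives a nontrivial ideal of $\rmH_2(E,*)$. Conversely, let $(E,*)$ be simple and let $T$ be invariant. By Lemma~\ref{simple}, $T\oplus T^\perp$ is stable under $\lambda(A)$ and $\rho(A)$. It is therefore a $*$-stable ideal of $E$. Hence $T=A$ or $T=T^\perp=0$, and Lemma~\ref{simple} applies.
\end{proof}

Let $V$ be a module with a symmetric bilinear form over a commutative associative algebra $A$. Its {\it spin factor\/} is the $A$-algebra $A\oplus V$ in which the product on $V$ is the form. If $V=A^2\perp B$, with the standard form on $A^2$, it is triangulated and all brackets vanish.

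\begin{proposition}\label{spin}
If all brackets of $J$ vanish, then $J$ is the spin factor of $V=Av_1\perp Av_2\perp B$. It is simple if and only if $A$ is simple and the form has zero radical.
\end{proposition}

\begin{proof}
By \eqref{I3}, $A$ is associative, $B$ is an $A$-module, and $\circ$ is $A$-bilinear on $B$. Now use \eqref{table}. Every ideal of $A$ is invariant and $0^\perp$ is the radical, so the last claim follows from Lemma~\ref{simple}.
\end{proof}

\section{Cheng--Kac algebras and Kantor doubles}\label{sec:odd}

In this section we introduce the two models built from an odd line. We relate them to the superalgebras of the same names and give simplicity criteria.

\begin{definition}
A triangulated Jordan algebra is a {\it Cheng--Kac algebra\/} if $A$ is associative, $[A,A]=0$, the $A$-module $B$ is an odd line, and $A[A,B]=A$.
\end{definition}

Here $B$ is a module by \eqref{I3}. By \eqref{I1} and \eqref{I2}, $b\mapsto[b,-]$ is an $A$-linear map from $B$ to derivations of $A$.

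\begin{proposition}\label{ck}
{\rm(a)} A Cheng--Kac algebra is determined by $A$, $B$ and these derivations. It is simple if and only if $A$ has no nontrivial invariant ideal.

{\rm(b)} Let $\psi$ be a superline and $A$ a commutative associative algebra. Let $d:\psi\otimes A\to A$, $x\otimes a\mapsto d_xa$, be a derivation whose image generates the unit ideal. Then there is a Cheng--Kac algebra with $B=A\otimes\psi$ and
\begin{gather*}
[ax,a']=a\,d_xa',\\
(ax)\circ(a'x')=a\,d_xd_{x'}a'+a'\,d_{x'}d_xa+(d_xa)(d_{x'}a').
\end{gather*}
\end{proposition}

\begin{proof}
(a) By \eqref{I3}, two products on $B$ belonging to the same data differ by a symmetric $A$-bilinear map. So they coincide. Since $B$ is odd, $[a,b]\circ b'=-[a,b']\circ b$. Together with $A[A,B]=A$ this shows that $[A,U]=0$ implies $U=0$ for $U\subseteq B$. In particular $0^\perp=0$, and Lemma~\ref{simple} applies.

(b) Define $J$ by these formulas and \eqref{table}. Let $A$ act on itself by multiplication, and let $ax$ act by $\Delta_{ax}=2a\,d_x+(d_xa)$. Then
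$$\tfrac12[\Delta_{ax},a']=a\,d_xa',\qquad \tfrac12(a'\Delta_{ax}+\Delta_{ax}a')=\Delta_{a'ax}.$$
Interchanging $x$ and $x'$ changes the sign of any expression, so
$$\Delta_{ax}\Delta_{a'x'}=4aa'd_xd_{x'}+2(a\,d_xa'+a'd_xa)\,d_{x'}+2a(d_xd_{x'}a')+(d_xa)(d_{x'}a').$$
The first two terms change sign when $ax$ and $a'x'$ are interchanged. The symmetrized product is therefore multiplication by $(ax)\circ(a'x')$.

It follows that $a\mapsto a$, $av_i\mapsto av_i$, $b\mapsto\Delta_bw$ is a homomorphism from $J$ to the $2\times2$ matrices over $\uEnd(A)$ with the symmetrized product. It is injective by the argument in (a). Hence $J$ is a Jordan algebra.
\end{proof}

The superalgebra $JCK(Z,\delta)$ of \cite{MZ} is the case $A=Z[\theta]$, with $\theta$ odd and $d=\partial_\theta+\theta\delta$ up to signs. Its speciality was proved in \cite{MSZ}.

\begin{definition}
A Jordan algebra $J$ is a {\it generalized Kantor double\/} of a unital subalgebra $\Ga$ if
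\begin{enumerate}
\item[(K1)] $(\Ga,\Ga,J)=0$, so that $\Ga$ is associative and $J$ is a $\Ga$-module;
\item[(K2)] $\cN=J/\Ga$ is an odd line over $\Ga$;
\item[(K3)] $(\Ga,J,J)=\Ga$.
\end{enumerate}
\end{definition}

We have $(\ga,x,y)=D_{y,\ga}x$. Under (K1) the derivation $D_{y,\ga}$ kills $\Ga$, so it is $\Ga$-linear. We also note the following form of \eqref{J}:
\begin{equation}\label{cyc}
D_{y,\ga\ga'}=D_{\ga y,\ga'}+D_{\ga'y,\ga}.
\end{equation}

\begin{proposition}\label{kan}
Let $J$ be a generalized Kantor double of $\Ga$.
\begin{enumerate}
\item[\rm(a)] $J$ is simple if and only if $\Ga$ has no nontrivial ideal $\fa$ with $(\fa,J,J)\subseteq\fa$.
\item[\rm(b)] If $J\to\cN$ has a $\Ga$-linear section, then $J=\Ga\oplus\cN$ with $\cN\cN\subseteq\Ga$. A section exists whenever $\C$ is semisimple.
\item[\rm(c)] If moreover $\cN=\Ga\otimes\psi$, then $(\ga x)(\ga'x')=\varepsilon(x,x')\{\ga,\ga'\}$ for a skew bracket on $\Ga$.
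\end{enumerate}
\end{proposition}

In (c), $J$ is the usual {\it Kantor double\/} of a {\it Jordan bracket\/} \cite{Kan,KM}. Case (b) is its twist by an invertible module.

\begin{proof}
(a) For a nontrivial $\fa$ as stated, $\fa J$ is a nonzero ideal of $J$. It is proper because $\fa\cN\ne\cN$.

Conversely, let $I$ be an ideal of $J$ and put $\fa=I\cap\Ga$. Then $(\fa,J,J)\subseteq\fa$. If $\fa=\Ga$, then $I=J$, so suppose $\fa=0$. As $\cN$ is invertible, the image of $I$ in $\cN$ is $\mathfrak b\cN$ for an ideal $\mathfrak b$ of $\Ga$. By $\Ga$-linearity and (K3),
$$\mathfrak b=\mathfrak b\,(\Ga,J,J)=(\Ga,I,J)\subseteq I\cap\Ga=0.$$
Thus $I\subseteq\Ga$, and $I=0$.

(b) The composite $\cN\otimes\cN\to J\to\cN$ is symmetric, and it is $\Ga$-bilinear by (K3). So it vanishes. For semisimple $\C$ the functor $\Hom_\Ga(\cN,-)=\Hom(\one,\cN^{-1}\otimes_\Ga-)$ is exact, which gives a section. Part (c) is immediate.
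\end{proof}

Recall that $\Ver_p$ is semisimple, with simple objects $L_1=\one,\dots,L_{p-1}=\psi$. One has $\psi\otimes L_i\cong L_{p-i}$, and $\Sym^pL_i=0$ for $i>1$ \cite{EOV}.

\begin{example}\label{poisson}
Every Poisson bracket is a Jordan bracket \cite{Kan}. In its double,
$$(\ga,\ga'x,\ga''x')=\varepsilon(x,x')\,\ga'\{\ga,\ga''\}.$$
Take $\C=\Ver_p$ over an algebraically closed field, and let $i$ be even with $2\le i\le p-3$. The object $X=L_i\perp\psi\perp\psi$ is symplectic, so $\Ga=\Sym X$ is a Poisson algebra of finite length. Its double satisfies (K1)--(K3), and the two copies of $\psi\otimes\psi$ in $\Ga\otimes\psi$ give a triangle.

A Poisson ideal of $\Ga$ is stable under partial derivatives, hence under the Euler operators of the three summands. All three degrees are less than $p$. So a nonzero Poisson ideal is multigraded, and by Euler's formula it contains $1$. The double is therefore simple. It contains $L_i$, so it is not a superalgebra.
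\end{example}

\section{Simple triangulated Jordan algebras}\label{sec:main}

In this section we prove the classification and specialize it to $\Ver_p$.

\begin{theorem}\label{main}
A triangulated Jordan algebra is simple if and only if it is isomorphic to one of the algebras {\rm(I)--(IV)} of Theorem~A.
\end{theorem}

\begin{proof}
Sufficiency follows from Th.~\ref{herm}(b) and Props.~\ref{spin}, \ref{ck} and \ref{kan}. Let $J$ be simple. By the same results it is enough to show that $J$ belongs to one of the four models.

If $\fc=A$, Th.~\ref{herm} applies. Assume $\fc\ne A$. By Lemma~\ref{simple}, every invariant ideal contained in $\fc$ is then zero. There are five steps.

\smallskip
{\it Step 1: $A$ is associative, $[A,B_0]=0$ and $B_0\circ B_0=0$.}

The associators of $A$ generate an invariant ideal, which lies in $\fc$ by Lemma~\ref{cond}(a). So $A$ is associative, and $[A,[A,A]]=0$ by \eqref{I3}.

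Put $K=[A,A]\circ[A,A]$. Taking $b,b'\in[A,A]$ in \eqref{I4} gives $[K,B]=0$. Hence $AK$ is invariant. It lies in $\fc$ by Lemma~\ref{cond}(c), so $K=0$. For $u\in[A,A]$ we get $[a,a'\circ u]=[a,a']\circ u=0$, that is, $[A,B_0]=0$. Now \eqref{I3} yields
\begin{equation}\label{bil}
(a\circ u)\circ b=a(u\circ b)=u\circ(a\circ b)\qquad(u\in B_0).
\end{equation}
In particular $B_0\circ B_0=AK=0$. Since $0^\perp=0$, we also have
\begin{equation}\label{nd}
U\subseteq B_0,\quad U\circ B=0\quad\Longrightarrow\quad U=0.
\end{equation}

\smallskip
{\it Step 2: the case $\fc=0$.}

By Lemma~\ref{cond}(c) and \eqref{nd}, $B_0=0$. Thus $[A,A]=0$ and $N=B$. If $[A,B]=0$, then $J$ is a spin factor by Prop.~\ref{spin}.

Otherwise the invariant ideal $A[A,B]$ equals $A$. Let $N'=A\otimes A$, with $A$ acting on the first factor, and put $\mu(b,a'\otimes a)=a'[a,b]$. This pairing is $A$-bilinear by \eqref{I1}. By Lemmas~\ref{cond}(b) and \ref{line}, $B$ is an odd line. So $J$ is a Cheng--Kac algebra.

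\smallskip
From now on $0\ne\fc\ne A$. The letters $c,c'$ refer to $\fc$.

\smallskip
{\it Step 3: $\fc^2=0$ and $A=P\oplus\fc$, where $P=\{a:[a,B]\subseteq\fc\}$.}

Since $c\circ b\in B_0$, we have $[a,c\circ b]=0$. By \eqref{I1} this means
\begin{equation}\label{key}
[c,a]\circ b=c\,[a,b].
\end{equation}
Hence $[cc',b]=[c,c']\circ b+[c',c]\circ b=0$. So $\fc^2$ is invariant, and therefore zero.

By \eqref{I2}, $P$ is a unital subalgebra. By \eqref{I3} and Lemma~\ref{cond}(c),
$$[b',[c,b]]=(c\circ b')\circ b-c(b'\circ b)\in\fc,$$
so $[\fc,B]\subseteq P$. The sum $\fc+[\fc,B]$ is an ideal, because $a[c,b]=[ac,b]-c[a,b]$. It is invariant and nonzero, so it equals $A$.

The intersection $P\cap\fc$ is an ideal by \eqref{I2}. It is invariant, since $[P\cap\fc,B]\subseteq\fc\cap P$. So it is zero. We conclude that
$$A=P\oplus\fc,\qquad P=[\fc,B].$$

\smallskip
{\it Step 4: $N$ is an odd line over $P$.}

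Let $z,z'$ refer to $P$. By \eqref{key}, $[c,z]\circ B\subseteq\fc^2=0$. By \eqref{bil}, $(c\circ u)\circ B\subseteq B_0\circ B_0=0$ for $u\in B_0$. So \eqref{nd} gives
$$[\fc,P]=0,\qquad \fc\circ B_0=0.$$
In particular $[z',[z,b]]=0$, and $B$ is a $P$-module by \eqref{I3}. By \eqref{I1} and \eqref{I2}, both $[c,b]$ and $[c,a]$ are $P$-bilinear.

Lemma~\ref{line} now applies to $\mu(\bar b,c)=[c,b]$. Indeed, $\mu$ maps onto $P$, the required relation is Lemma~\ref{cond}(b), and $\{c:[c,B]=0\}\subseteq P\cap\fc=0$. Thus $N$ is an odd line and
\begin{equation}\label{iso1}
\fc\otimes_PN\xrightarrow{\ \sim\ }P,\qquad c\otimes\bar b\mapsto[c,b].
\end{equation}
By Step 1 and Lemma~\ref{cond}(c), the product induces a $P$-linear map
\begin{equation}\label{iso2}
B_0\otimes_PN\longrightarrow\fc,\qquad u\otimes\bar b\mapsto u\circ b.
\end{equation}
As $N$ is invertible, its kernel is $U\otimes_PN$ for a submodule $U\subseteq B_0$, and $U=0$ by \eqref{nd}. By \eqref{key}, $[\fc,\fc]\circ B=\fc P=\fc$. So \eqref{iso2} is an isomorphism and $B_0=[\fc,\fc]$.

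\smallskip
{\it Step 5: $J$ is a generalized Kantor double of}
$$\Ga=P\oplus\fc v_1\oplus\fc v_2\oplus B_0.$$

By \eqref{table} and the previous steps, $\Ga$ is a subalgebra. It is stable under $\sigma$ and generated by $P$, $\fc v_1$ and $\fc v_2$. Write $y=a_0+a_1v_1+a_2v_2+b$ as a row $(a_0;a_1;a_2;b)$. For $u\in B_0$,
\begin{align*}
M_{cv_1}y&=(ca_1;\ ca_0;\ [c,b];\ [c,a_2]),\\
M_{cv_2}y&=(ca_2;\ -[c,b];\ ca_0;\ -[c,a_1]),\\
M_uy&=(-u\circ b;\ 0;\ 0;\ a_0\circ u).
\end{align*}
Step 4 gives $M_zM_{z'}=M_{zz'}$ and $M_zM_{cv_i}=M_{cv_i}M_z=M_{(zc)v_i}$. From $\fc^2=0$, $[\fc,P]=0$ and $[A,B_0]=0$ we get $M_{cv_i}M_{c'v_i}=0$. Using also \eqref{key} and $\fc\circ B_0=0$,
$$M_{cv_1}M_{c'v_2}y=(-c[c',b];\ 0;\ 0;\ [c,c'a_0])=M_{[c,c']}y.$$
Applying $\sigma$ gives the same result for the opposite order of the factors. Since $B_0=[\fc,\fc]$, these relations imply $M_\ga M_{\ga'}=M_{\ga\ga'}$ on all of $\Ga$. This is (K1).

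We have $J/\Ga=N\oplus Pv_2\oplus Pv_1\oplus\fc$. By \eqref{table}, \eqref{iso1} and \eqref{iso2}, the natural map $\Ga\otimes_PN\to J/\Ga$ carries the four summands of its source isomorphically onto these four. This proves (K2) and shows $J=\Ga+\Ga B$.

It remains to prove (K3). We first show $(\ga,x,y)\in\Ga$. By $\Ga$-linearity in $x$ we may take $x=b$. By \eqref{cyc} and the symmetry $\sigma$ we may take $\ga=z$ or $\ga=cv_1$. Now \eqref{table}--\eqref{I3} give
\begin{align*}
(z,b,a)&=[a,[z,b]]-[z,[a,b]]\in B_0,\\
(z,b,av_1)&=([a,z]\circ b)v_2\in\fc v_2,\\
(z,b,b')&=-[b,[z,b']]\in P,\\
(cv_1,b,a)&=-([c,a]\circ b)v_2\in\fc v_2,\\
(cv_1,b,av_1)&=[a,[c,b]]-[c,[a,b]]\in B_0,\\
(cv_1,b,av_2)&=[ca,b]\in P,\\
(cv_1,b,b')&=((c\circ b')\circ b)v_1\in\fc v_1.
\end{align*}
The case $(z,b,av_2)$ follows from the second line by applying $\sigma$. So $(\Ga,J,J)$ is a $\Ga$-submodule of $\Ga$. By the sixth line it contains $[\fc,B]=P$, hence $1$. This completes the proof.
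\end{proof}

We call a commutative associative algebra {\it local\/} if it has a nilpotent ideal with quotient $\one$. By \cite[Prop.~3.7]{E}, over an algebraically closed field the simple associative algebras of finite length in $\Ver_p$ are the algebras $\uEnd(X)$ and the queer algebras $Q(X)$, for $0\ne X\in\Ver_p$.

\begin{corollary}\label{ver}
Let $k$ be algebraically closed of characteristic $p\ge5$. A simple triangulated Jordan algebra of finite length in $\Ver_p$ is one of the following:
\begin{enumerate}
\item[\rm(I)] $\rmH_2(E,*)$, where $E$ is $\uEnd(X)$ or $Q(X)$, or the sum of such an algebra and its opposite with the exchange involution;
\item[\rm(II)] the spin factor $\one\oplus V$ of a nondegenerate form;
\item[\rm(III)] a Cheng--Kac algebra lying in $\sVec$;
\item[\rm(IV)] the Kantor double of a Jordan bracket on a local algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
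A simple algebra with involution is either simple or a sum $I\oplus I^*$ with $I$ simple. This gives (I).

Let $R$ be commutative and associative of finite length. Its summands $L_i$ with $i>1$ generate a nilpotent ideal, and the quotient is an ordinary algebra. So $R$ is local if its only idempotents are $0$ and $1$. This gives (II).

If $R$ is local, any odd line over $R$ is free. Indeed, its reduction modulo the maximal ideal is an odd invertible object, hence $\psi$. A lift of $\psi$ generates the line, and an epimorphism between invertible modules is an isomorphism.

In type (III) an idempotent of $A$ is killed by derivations, so it generates an invariant ideal. Hence $A$ is local and $B=A\otimes\psi$. The sum of the summands $L_i$ of $A$ with $1<i<p-1$ is stable under $d:\psi\otimes A\to A$. It generates a nilpotent invariant ideal, so it is zero. Thus $J$ lies in $\sVec$.

In type (IV) let $e\in\Ga$ be an idempotent. By \eqref{cyc}, $D_{y,e}=2D_{ey,e}$. Replacing $y$ by $ey$ shows that both sides vanish, so $eJ$ is an ideal. Hence $\Ga$ is local, $J/\Ga$ is free, and Prop.~\ref{kan} applies.
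\end{proof}

\section{Simple Lie algebras of type $\mathrm B_2$}\label{sec:lie}

In this section we transfer Th.~\ref{main} to Lie algebras. These are understood in the operadic sense: the bracket is skew and satisfies the Jacobi identity.

Let $\mathfrak g=\mathfrak{sp}_4(k)$, with split Cartan subalgebra $\mathfrak h$ and root system $\Phi$ of type $\mathrm B_2$. A Lie algebra $\cL$ is {\it $\mathrm B_2$-graded\/} if it satisfies the following conditions:
\begin{enumerate}
\item $\cL$ is graded by the root lattice, with support in $\Phi\cup\{0\}$, and is generated by the $\cL_\alpha$, $\alpha\in\Phi$;
\item $\Hom(\one,\cL)$ contains $\mathfrak g$ as a graded subalgebra, and $\mathfrak h$ acts on $\cL_\alpha$ by $\alpha$.
\end{enumerate}
For a Jordan algebra $J$ let $\TKK(J)=(\mathfrak{sl}_2(k)\otimes J)\oplus D_{J,J}$ be the Tits--Kantor--Koecher algebra \cite{Ti}, where $D_{J,J}\subseteq\uEnd(J)$.

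\begin{theorem}\label{lie}
A Lie algebra in $\Ind\C$ is simple and $\mathrm B_2$-graded if and only if it is isomorphic to $\TKK(J)$ for a triangulated algebra $J$ of one of the types {\rm(I)--(IV)} in Theorem~A.
\end{theorem}

\begin{proof}
Let $\cL$ be simple and $\mathrm B_2$-graded. Take the standard $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak g$ with $h=\mathrm{diag}(1,1,-1,-1)$. The eigenvalues of $h$ on $\cL$ are $0,\pm2$. Hence $\cL=(\mathfrak{sl}_2(k)\otimes J)\oplus\mathfrak d$, where $J$ is the $2$-eigenspace and $\mathfrak d$ centralizes the triple.

Tits' identities \cite{Ti} are multilinear. They show that $J$, with the product $\frac12[[x,f],y]$, is a Jordan algebra with unit $e$, on which $\mathfrak d$ acts by derivations. It contains $\rmH_2(k)$, the $2$-eigenspace of $\mathfrak g$, so it is triangulated.

The annihilator of $J$ in $\mathfrak d$ is a proper ideal of $\cL$, hence zero. The ideal generated by $J$ is all of $\cL$. Therefore $\cL\cong\TKK(J)$. An ideal $I$ of $J$ gives the ideal $(\mathfrak{sl}_2(k)\otimes I)\oplus D_{I,J}$ of $\cL$. So $J$ is simple, and Th.~\ref{main} applies.

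Conversely, let $J$ be simple and triangulated. The Peirce decomposition of $J$ induces a $\mathrm B_2$-grading of $\TKK(J)$ by the formulas of \cite[Prop.~7.4]{NT}, whose verification is multilinear. An ideal of $\TKK(J)$ is an $\mathfrak{sl}_2$-submodule $(\mathfrak{sl}_2(k)\otimes I)\oplus\mathfrak d'$, where $I$ is an ideal of $J$ and $\mathfrak d'J\subseteq I$. It is zero if $I=0$, and it is everything if $I=J$.
\end{proof}

\end{document}
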